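# Characteristic numbers of linear orbits of curves in projective space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We count the projective transforms of a curve in $\mathbb P^r$ that meet general linear spaces and touch general hyperplanes. The count applies to a general embedding of degree $d\ge g+2r-1$ of any smooth curve of genus $g$, and to general complete intersections of high degree. The answer is a polynomial in $d$ and $g$, given as a finite sum over tropical trees. In particular we obtain the degree of the orbit closure in the Chow variety. The same formula counts linear projections of a fixed curve.

## 1. Introduction

Let the group $\mathrm{PGL}_{r+1}$ move a curve $X\subset\mathbb P^r$. How many of the resulting curves meet a general collection of linear spaces and are tangent to a general collection of hyperplanes? When every constraint is incidence with a space of codimension two, the answer is the degree of the orbit closure of $X$ in the Chow variety.

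The analogous question for points on a line goes back to Enriques and Fano. For plane curves it was settled by Aluffi and Faber [AF1, AF2], who resolved the rational map from matrices to curves. For example, the number of transformations that carry a general plane curve of degree $d\ge3$ through eight general points is
$$d^8-1372d^4+7992d^3-15879d^2+10638d.$$
Later work treats equivariant classes of orbits of plane quartics [LPT] and the orbit of a general cubic surface [DPT]. The orbit of a rational or elliptic normal curve consists of all nondegenerate curves of that degree and modulus, so Gromov–Witten methods apply to it [P, I]. For the other curves in $\mathbb P^r$ with $r\geq 3$ we know of no earlier formula.

Theorem 6.3 gives all characteristic numbers, in every dimension, for curves that satisfy a transversality condition. By Proposition 3.1 the condition holds for the curves named in the abstract. The theorem also covers projections from $\mathbb P^N$ to $\mathbb P^r$. For instance, it counts the plane projections of a space curve that pass through eleven general points. We do not compute the corrections for non-transverse curves, and we do not decide whether general canonical curves are transverse.

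A transform of $X$ is determined by $r+1$ hyperplane sections and $r$ scalars. We let the hyperplane sections become arbitrary divisors. This gives a larger space whose boundary is described by trees. Linearly dependent sections cause excess intersection, which we remove by multiplying by a Vandermonde class. That class is carried by orthogonal frames, and the singular value decomposition shows that the resulting cycle covers the orbit. Transversality ensures that the cycle contains nothing else.

Representing the Vandermonde class by orthogonal frames is the idea behind Martin's abelianization formula [M]. It takes the place of the complete collineations used by Lian [L] to count maps with conditions at assigned points of the source. We use the tangency class of [GKP], the Fulton–MacPherson compactification [FM], and the fan displacement rule [FS]. Deducing a tropical count from the tropicalization of a moduli space follows [G]. Tropical tangency conditions for rational plane curves appear in [BBM].

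## 2. Definitions and Notations

We work over $\mathbb C$, with rational coefficients in homology. Projective bundles parametrize lines.

### 2.1. Projections and constraints

Let $C$ be a smooth connected projective curve of genus $g$. Let $L$ be a line bundle of degree $d$, and let $U\subset H^0(L)$ be a base-point-free subspace of dimension $N+1$. Fix $1\le r\le N$, and put
$$W=\mathbb C^{r+1},\qquad m=(r+1)(N+1)-1,\qquad \nu=\binom{r+1}2 .$$
A *projection* is a map $f=[s_0:\dots:s_r]:C\to\mathbb P^r$, where the $s_j\in U$ are linearly independent and have no common zero. Projections form an open set $M^\circ\subset\mathbb P(U\otimes W)$ of dimension $m$. If $N=r$, they are the projective transforms of a single map.

We impose $n$ general constraints, each of one of two kinds:

* incidence with a linear space $\Lambda_i$ of codimension $c_i$, where $2\le c_i\le r$, which counts as $c_i-1$ conditions;
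* tangency to a hyperplane $H_i$, which counts as one condition.

The total number of conditions is $m$. The *characteristic number* $\mathsf N$ is the number of tuples $(f,p_1,\dots,p_n)\in M^\circ\times C^n$ with $f(p_i)\in\Lambda_i$ or $f^*H_i\ge2p_i$, respectively. If $U$ embeds $C$ and $r\ge2$, then $f$ determines the $p_i$.

### 2.2. Transverse series

Given independent $s_0,\dots,s_r\in U$, let $B_j$ be the base divisor of $\langle s_0,\dots,s_j\rangle$. Thus $B_0\ge B_1\ge\dots\ge B_r$. At each point $p$ of $B_0$ choose a local coordinate and a trivialization of $L$. Define
$$\theta:U^{r+1}\oplus\bigoplus_{p\in\operatorname{supp}B_0}\mathbb C\longrightarrow\bigoplus_{j=0}^rH^0(L|_{B_j})$$
by sending $((v_j),(\xi_p))$ to the tuple whose $j$-th entry near $p$ is $v_j+\xi_ps_j'$.

We call $U$ *transverse* if $\theta$ is surjective for every independent $s_0,\dots,s_r$. This says that the contact conditions between the curve and a flag are cut out transversally when the flag and the contact points move.

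### 2.3. Trees

Let $A=\{(j,k):0\le k\le j\le r\}$ and $\mathbb T=\mathbb R^A/\mathbb R(1,\dots,1)$, with the lattice induced by $\mathbb Z^A$. Then $\dim\mathbb T=r+\nu$. Let $E_j$ be the vector with entry $1$ in the coordinates $(j,k)$ and $0$ elsewhere.

A *tree* $\Gamma$ has a root $o$ of any valence, and its other vertices are trivalent. It has exactly $(r+1)N-\nu$ bounded edges, each of positive length. Its unbounded edges, or *ends*, are coloured by $0,\dots,r$. The components of $\Gamma\setminus\{o\}$ are its *branches*.

Orient the edges away from $o$. Let $m_j(e)$ be the number of ends of colour $j$ reached through the edge $e$, including $e$ itself if it is an end. A tree comes with a continuous map $\varphi:\Gamma\to\mathbb T$ that has constant velocity $\sum_jm_j(e)E_j$ on each edge $e$. The map is determined by $\varphi(o)$ and the lengths.

For $\beta\in\mathbb R^A$, let $\Pi_c(\beta)\subset\mathbb T$ be the set where $\min_a(X_a+\beta_a)$ is attained at least $c+1$ times. Fix generic $\beta^1,\dots,\beta^n$. A *solution* is a tree with one mark for each constraint, such that every branch carries a mark.

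For an incidence constraint, the mark is an interior point of an edge that maps to $\Pi_{c_i}(\beta^i)$. For a tangency constraint, the mark is one of the following:

* **(a)** an interior point of an edge that maps to $\Pi_2(\beta^i)$;
* **(b)** a vertex, possibly the root, that maps to $\Pi_1(\beta^i)$;
* **(c)** an end, say of colour $j$, along which the minimum of $X_a+\beta^i_a$ over the $a$ not of the form $(j,k)$ is attained twice.

Fix the marked combinatorial type and the coordinates that attain each minimum. The conditions then form a square linear system, with $c$ equations for each tie of $c+1$ coordinates. Its unknowns are $\varphi(o)$ and the lengths of the bounded segments into which the marks cut the edges. There are finitely many such systems, and by genericity only nonsingular ones can be solved. So the set of solutions is finite, and it does not depend on $d$ or $g$. Let $\det\Gamma$ be the absolute value of the determinant of the system.

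### 2.4. Weights

Write $V(x)=\prod_{0\le i<j\le r}(x_i-x_j)$. Suppose that $\Gamma$ has $s$ branches, and that the $i$-th has $m_{ij}$ ends of colour $j$. Put
$$w(\Gamma)=\int_{(\mathbb P^N)^{r+1}\times C^s}V(x)\prod_{i=1}^s\prod_{j=0}^r\prod_{a=0}^{m_{ij}-1}\Big(x_j+\big(d+a(2g-2)\big)\eta_i-\sum_{i'<i}m_{i'j}\,\delta_{ii'}\Big).$$
Here $x_j$ is the hyperplane class of the $j$-th projective space, $\eta_i$ is the point class of the $i$-th copy of $C$, and $\delta_{ii'}$ is a diagonal. One evaluates the integral using
$$\eta_i^2=0,\qquad \eta_i\delta_{ii'}=\eta_i\eta_{i'},\qquad \delta_{ii'}^2=(2-2g)\eta_i\eta_{i'},\qquad \delta_{ii'}\delta_{i'i''}=\delta_{ii'}\delta_{ii''}.$$
Thus $w(\Gamma)$ is a polynomial in $d$ and $g$ of degree at most $s$.

## 3. Finding transverse series

**Proposition 3.1.** *The series $U$ is transverse, for every $r\le N$, in each of the following cases.*

1. *The curve $C$ is arbitrary, $d\ge g+2N-1$, and $L$ and $U$ are general.*
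2. *The curve $C\subset\mathbb P^N$ is a general complete intersection of hypersurfaces of degrees at least $4N+5$, and $U$ is the space of linear forms.*

*Proof.* A *type* is a matrix $e=(e_{ij})$ of nonnegative integers, with $1\le i\le k$ and $0\le j\le r$, that is nonincreasing in $j$. Take a family of series over a smooth base $\mathcal H$. Consider the smooth variety that parametrizes a member of the family, independent sections $s_0,\dots,s_r\in U$, and distinct points $p_1,\dots,p_k$. The restrictions of the $s_j$ to the divisors $\sum_ie_{ij}p_i$ form a section $\rho_e$ of a vector bundle on this variety.

At a zero of $\rho_e$, the derivative along the fibre over $\mathcal H$ is a map $\theta_e$ given by the formula for $\theta$. Apply generic smoothness to the map to $\mathcal H$ from the locus of transverse zeros. We obtain:

$(*)$ For a general member of $\mathcal H$, the map $\theta_e$ is surjective at every zero at which the full derivative of $\rho_e$ is surjective.

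*Case 1.* Let $\mathcal H$ parametrize the pairs $(L,U)$ with $L$ nonspecial. Its dimension is $g+(N+1)(d-g-N)$, and its general member is base-point-free.

We first claim that, for general $(L,U)$, every pencil in $U$ with base divisor $B$ has $H^1(L(-B))=0$. By Martens' theorem [ACGH, IV.5.1] and Serre duality, the special line bundles of degree $d'$ with exactly $a+1\ge2$ sections form a family of dimension at most $d'-2a$. (For $g\le2$ this is immediate.) So the pencils of degree $d$ with special moving part depend on at most
$$(d'-2a)+2(a-1)+(d-d')=d-2$$
parameters. The members of $\mathcal H$ that contain such a pencil depend on at most $d-2+(N-1)(d-g-N)$ parameters. This is less than $\dim\mathcal H$ when $d\ge g+2N-1$, which proves the claim.

Now take independent $s_0,\dots,s_r$ in a general $U$, and let $e$ be the type of their base divisors. For $j\ge1$ we have $H^1(L(-B_j))=0$. So varying $s_j$ in $H^0(L)$, with $U$ following, fills the summand $H^0(L|_{B_j})$ and changes no other summand. Varying $(L,s_0)$ surjects onto the remaining summand $H^0(L|_{B_0})$, which is the tangent space to $\operatorname{Sym}^dC$ at $B_0$. Hence the full derivative is surjective. Only finitely many types occur, and $(*)$ finishes this case.

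*Case 2.* Let $\mathcal H$ parametrize the equations. Call a type *essential* if $e_{i0}+e_{i1}\ge2$ for all $i$. Its *length* is the degree of $E=\sum_i e_{i0}p_i$.

Suppose that the length is at most $4N+6$. By the degree assumption, deformations of the equations surject onto $H^0(N_{C/\mathbb P^N}|_E)$. At a zero of $\rho_e$, the linear forms $s_j$ with $e_{ij}>0$ vanish at $p_i$ and have independent differentials there. So local vector fields on $\mathbb P^N$ produce arbitrary variations of these forms along $E$. A field tangent to $C$ has the same effect on $\rho_e$ as moving $p_i$. Therefore the full derivative is surjective. By $(*)$, so is $\theta_e$ on a general curve.

Apply this to an essential type, after replacing $e_{ij}$ by $0$ for $j\ge2$. If $\rho_e$ has a zero, surjectivity gives $\sum_i(e_{i0}+e_{i1}-1)\le2N+2$. Each summand is at least $e_{i0}/2$, so the length is at most $4N+4$.

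An essential type can be shortened through essential types, losing one or two in length at each step. A longer essential type with a zero would therefore give one of length $4N+5$ or $4N+6$, which is impossible. Thus $\theta$ is surjective on the essential part of the base divisors of any tuple. Every other point $p$ is a simple zero of $s_0$ outside $B_1$, and its summand is filled by $\xi_p$ alone. ∎

From now on $U$ is transverse.

## 4. Counting projections by stable maps

Identify a projection with its graph. Let $M$ be the closure of $M^\circ$ in the space of stable maps of genus $g$ to $C\times\mathbb P^r$. On the universal curve $\pi:\mathcal C\to M$, let $h$ be the hyperplane class and $\omega$ the relative dualizing class. Put
$$I_c=\pi_*(h^c),\qquad T=\pi_*(h^2+h\omega).$$
Let $\alpha$ be the product of one factor $I_{c_i}$ for each incidence constraint and one factor $T$ for each tangency constraint.

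**Lemma 4.1.** $\mathsf N=\int_M\alpha$.

*Proof.* A linear space of codimension $c$ gives a section of $\mathcal O(h)^{\oplus c}$ on $\mathcal C$. A hyperplane gives a section of the bundle of first principal parts of $\mathcal O(h)$, formed with the dualizing sheaf. That bundle has top Chern class $h(h+\omega)$. So $\int_M\alpha$ is the degree of the top Chern class of the sum of these bundles on the $n$-th fibre power of $\mathcal C$.

Fix a stable map. The linear spaces of codimension $c$ that meet its image in $\mathbb P^r$ form a set of codimension at least $c-1$. A general hyperplane misses the images of the nodes and of the contracted components, and is transverse to the other components. Hence general constraints have no solutions over any given proper closed subset of $M$.

Over $M^\circ$, each zero scheme becomes smooth when its constraint is allowed to vary. For incidence this is clear. For tangency, the section $f^*H$ varies freely in $U$, and we restrict the first component of $\theta$ to $2p$. Each of these schemes is therefore smooth over a dense open subset of $M^\circ$, and so is their fibre product. By generic smoothness over the space of constraints, the solutions are finite in number and reduced. ∎

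## 5. Counting projections by their coordinate divisors

Let $S=(\operatorname{Sym}^dC)^{r+1}$, with universal divisors $\mathcal D_j\subset S\times C$. Let $Z=\mathbb P(U)^{r+1}\subset S$. Fix $q\in C$ and put
$$\mathcal M_j=\mathcal O(\mathcal D_j)|_{S\times\{q\}},\qquad \mathcal L_j=\mathcal O(\mathcal D_j)\otimes\mathcal M_j^{-1},\qquad x_j=c_1(\mathcal M_j).$$
After trivializing $L$ at $q$, we have $\mathcal M_j=\mathcal O(1)$ and $\mathcal L_j=L$ over $Z$. A vector in a fibre of $\mathcal M_j^{-1}$ is a section of $\mathcal L_j$ that vanishes on the $j$-th divisor. Define
$$P=\mathbb P\Big(\bigoplus_j\mathcal M_j^{-1}\Big)\to S,\qquad \mathcal X=\mathbb P\Big(\bigoplus_j\mathcal L_j\otimes L^{-1}\Big)\to S\times C.$$
Over $Z\times C$ the bundle $\mathcal X$ is trivial, with fibre $\mathbb P^r$.

Let $I=\{0,\dots,r\}\times\{1,\dots,d\}$. Call a point of $P$ *interior* if its $r+1$ coordinates are nonzero and its divisors consist of $(r+1)d$ distinct points. Let $Y^\circ$ parametrize an interior point together with an ordering of each divisor.

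A point of $Y^\circ$ gives a section of $\mathcal X$ over a copy of $C$, with marked points indexed by $I$. Let $Y$ be the closure of $Y^\circ$ in the product of $P$ with the space of $I$-pointed stable maps to $\mathcal X$. Forgetting the marked points, and taking $h=c_1(\mathcal O_{\mathcal X}(1))$, we define $I_c$, $T$ and $\alpha$ on $Y$ as before.

**Lemma 5.1.** *Suppose that $y\in Y$ lies over $([s_0],\dots,[s_r])\in Z$, with the $s_j$ linearly independent. Then its unmarked stable map to $C\times\mathbb P^r$ belongs to $M$.*

*Proof.* Choose a holomorphic arc with parameter $\tau$ that passes through $y$ at $\tau=0$ and otherwise lies in $Y^\circ$. After permuting the indices and rescaling the $s_j$, the sections along the arc are
$$f_\tau=[\tau^{\lambda_0}s_0(\tau):\dots:\tau^{\lambda_r}s_r(\tau)],\qquad\lambda_0\le\dots\le\lambda_r.$$
Here $s_j(\tau)$ is a section of $\mathcal L_j$ and $s_j(0)=s_j$.

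Around each zero $p$ of $s_0$ choose a small closed coordinate disc, on which no $s_j$ vanishes except possibly at $p$. Trivialize $L$ and the $\mathcal L_j$ near the disc, compatibly at $\tau=0$, and write $s(z,\tau)$ for the column vector of sections. We seek $\tilde s(\cdot,\tau)\in U^{r+1}$, numbers $\xi_p(\tau)$, and lower triangular matrices $\Phi_p(z,\tau)$ such that
$$\tilde s(z+\xi_p(\tau),\tau)=\Phi_p(z,\tau)\,s(z,\tau)\tag{1}$$
on each disc. At $\tau=0$ we require $\tilde s=s$, $\xi_p=0$ and $\Phi_p=1$.

Regard (1) as an equation in the Banach spaces of functions that are continuous on the discs and holomorphic inside. The $j$-th component of its linearization in the unknowns is
$$v_j+\xi_ps_j'-\sum_{k\le j}\phi_{jk}s_k .$$
The last sum runs through the ideal of $B_j$, and division by an $s_k$ of least order gives a bounded right inverse onto that ideal. The induced map to the finite-dimensional quotient is $\theta$, which is surjective. So the linearization has a bounded right inverse, and the implicit function theorem solves (1) holomorphically in $\tau$.

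Put $\tilde f_\tau=[\tau^{\lambda_0}\tilde s_0:\dots:\tau^{\lambda_r}\tilde s_r]$. For small $\tau\ne0$ the $\tilde s_j$ are independent. They have no common zero near the points $p$ by (1), and $\tilde s_0$ has no zero elsewhere. Thus $\tilde f_\tau\in M^\circ$.

Away from the points $p$, the maps $f_\tau$ and $\tilde f_\tau$ converge locally uniformly to the same map. Near $p$ we have
$$\tilde f_\tau(z+\xi_p(\tau))=G_p(z,\tau)f_\tau(z),\qquad (G_p)_{jk}=\tau^{\lambda_j-\lambda_k}(\Phi_p)_{jk}.$$
Since $\Phi_p$ is lower triangular, $G_p$ is holomorphic and equals the identity at $\tau=0$. So near $p$ the two families of graphs differ by an isomorphism of the ambient families that is the identity on the central fibre. Stable reduction of a family of graphs is local over $C$. Hence the two stable limits agree. ∎

The torus $(\mathbb C^*)^{r+1}$ acts on $P$, $\mathcal X$ and $Y$ by scaling the summands. Let $B$ be a product of $r+1$ projective spaces, with hyperplane classes $t_0,\dots,t_r$. Twisting the $j$-th summand by $\mathcal O(-t_j)$ gives bundles $P_B$ and $Y_B$ over $B$, and a class $\alpha$ on $Y_B$. Put
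$$\gamma=V(x)\,[Z]\in H^*(S).$$

**Proposition 5.2.** *For $B=\mathbb P^0\times\mathbb P^1\times\dots\times\mathbb P^r$,*
$$\mathsf N=\frac1{d!^{\,r+1}}\int_{Y_B}\gamma\,\alpha .$$

*Proof.* Let $\zeta=c_1(\mathcal O_P(1))$. Consider the equivariant integrals
$$\Psi(t)=\int_Y\gamma\alpha,\qquad\Psi_0(t)=\int_P\gamma\zeta^m.$$
Both are homogeneous polynomials of degree $\nu$. They are alternating, because the construction is symmetric in $0,\dots,r$ apart from the factor $V(x)$. So both are constant multiples of $V(t)$.

The class $\zeta^m$ pushes forward to the complete symmetric function of degree $(r+1)N$ in the $x_j+t_j$. Therefore the coefficient of $\prod_jt_j^j$ in $\Psi_0$ is
$$\det\left[\binom{N-r+i+j}{j}\right]_{0\le i,j\le r}=1.$$
The integral in the statement is the same coefficient of $\Psi$. It remains to prove that $\Psi=d!^{\,r+1}\,\mathsf N\,\Psi_0$.

For this we use the base $B'=\mathbb P(W)^{r+1}$. Choose independent sections $s_0,\dots,s_r\in U$ with $(r+1)d$ distinct zeros, and a Hermitian metric on $U$ that makes them orthogonal. Choose any Hermitian metric on $W$. Let $O\subset Z\times B'$ be the locus where the $r+1$ lines in $U$ are pairwise orthogonal, and so are the $r+1$ lines in $W$.

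The inner products for $i<j$ are smooth sections of line bundles of classes $x_i-x_j$ and $t_i-t_j$. They cut out $O$ transversally. So $O$ is a compact submanifold of $S\times B'$, and its Thom class $u$ maps to $\gamma V(t)$.

Let $P_O\subset P_{B'}$ and $Y_O\subset Y_{B'}$ be the preimages of $O$. They are compact semialgebraic sets, and they carry the classes $u\cap[P_{B'}]$ and $u\cap[Y_{B'}]$ of real dimension $2m$. Over $O$, the space $W$ is the direct sum of the chosen lines. We obtain continuous maps
$$\sigma:P_O\to\mathbb P(U\otimes W),\qquad\mu:Y_O\to M.$$
The first forms the tensor $\sum_js_j\otimes w_j$. The second takes the unmarked stable map, which lies in $M$ by Lemma 5.1 and the $\mathrm{GL}(W)$-invariance of $M$.

The map $\sigma$ pulls the hyperplane class back to $\zeta$, and $\mu$ pulls $\alpha$ back to $\alpha$. Both targets are irreducible of dimension $m$. So our two classes push forward to multiples of the fundamental classes, and we call the multiples $\deg\sigma$ and $\deg\mu$. By Lemma 4.1,
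$$\int_{B'}V(t)\Psi_0=\deg\sigma,\qquad\int_{B'}V(t)\Psi=\mathsf N\deg\mu.\tag2$$

We compare the degrees over a small open set. A tensor of rank $r+1$ with distinct singular values has a unique singular value decomposition up to order, and the decomposition varies continuously. By our choice of metric, there is a nonempty Euclidean open set $\Omega\subset M^\circ$, open in $M$ as well, such that $\sigma^{-1}(\Omega)$ consists of interior points.

Suppose that $\mu(y)\in\Omega$. The tensor underlying $y$ defines the map on the component $C$, once its base points are removed. That map has degree $d$, so the tensor has no base points and equals $\mu(y)$. Thus $\mu^{-1}(\Omega)$ is the full preimage of $\sigma^{-1}(\Omega)$.

Over interior points, $Y_{B'}\to P_{B'}$ is an unramified covering of degree $d!^{\,r+1}$. Hence $\deg\mu=d!^{\,r+1}\deg\sigma$. Since $\int_{B'}V(t)^2=\pm(r+1)!$ is nonzero, (2) gives $\Psi=d!^{\,r+1}\,\mathsf N\,\Psi_0$. ∎

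## 6. Counting projective transforms in $\mathbb P^r$

We now evaluate the integral in Proposition 5.2. Write $C[I]$ for the Fulton–MacPherson space, which parametrizes $I$-pointed stable maps of genus $g$ and degree one to $C$. Its boundary has simple normal crossings. The strata are indexed by rooted trees with legs labelled by $I$. If the root has valence $k$, the closed stratum is
$$C[k]\times\prod_{v\ne o}\overline M_{0,\operatorname{val}(v)}.$$
Let $\omega_{\log}$ be the dualizing class of the universal curve over $C[I]$, twisted by the marked points.

**Lemma 6.1.** *Let $\pi'$ be the universal $I$-pointed curve over $Y_B$, and let $h_y$ be the restriction of $h$ to the section labelled $y\in I$. Then*
$$I_c=\pi'_*(h^c),\qquad T=\pi'_*(h^2)+\pi'_*(h\,\omega_{\log})-\sum_{y\in I}h_y.$$

*Proof.* The map from the marked universal curve to the unmarked one is an isomorphism outside a subset of codimension two of its target. So we may compute $I_c$ and $T$ on the marked curve. It remains to show that its twisted dualizing sheaf is pulled back from the universal curve over $C[I]$. This holds if no fibre has an unmarked rational tail, that is, an unmarked rational subtree attached at one node.

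Suppose that such a tail occurs in the limit of an arc in the interior. Near the tail, the ratio of any two coordinates has its divisor supported on the central fibre. The intersection form on the tail is negative definite, so this ratio is a power of the parameter times a unit. The map is then constant on the tail, which contradicts stability. ∎

For the next lemma, let $F$ be a smooth projective variety with a simple normal crossings divisor, all of whose nonempty intersections are connected. Let $\Sigma$ be its cone complex, and let $F_\sigma$ be the closed stratum of a cone $\sigma$. An integral piecewise linear function $\psi$ on a smooth subdivision of $\Sigma$ defines a boundary divisor $[\psi]$ on the corresponding modification of $F$.

**Lemma 6.2.** *Let $\varepsilon=(\varepsilon_i):\Sigma\to\prod_i\mathbb R^{A_i}/\mathbb R(1,\dots,1)$ be integral and linear on each cone. Let $c=\sum c_i$, and let $\chi\in H^{2(\dim F-c)}(F)$. Suppose that $\chi\cdot[\ell\circ\varepsilon]=0$ for every integral linear function $\ell$. Choose $a_i\in A_i$. Then*
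$$\int\chi\prod_i\big[(X_{a_i}-\min_aX_a)\circ\varepsilon_i\big]^{c_i}=\sum_{\dim\sigma=c}n_\sigma\int_{F_\sigma}\chi .$$
*Here $n_\sigma$ counts the points of $\sigma$ that map to $\prod_i\Pi_{c_i}(\beta^i)$, for generic $\beta^i$, each with the absolute determinant of its linear system.*

*Proof.* Choose a smooth projective fan $\Delta$ that refines the product of the fans of projective spaces, and in which every $\varepsilon(\sigma)$ is a union of cones. Subdivide $\Sigma$ so that it maps to $\Delta$.

Pulling back piecewise linear functions respects the Stanley–Reisner relations of $\Delta$. It respects the linear relations after multiplication by $\chi$. So integration against $\chi$ defines a linear functional on $H^{2c}$ of the toric variety of $\Delta$. We compute its value $z(\delta)$ on the orbit closure of a cone $\delta$ of dimension $c$.

That orbit closure is a product of $c$ toric divisors. Pull them back and push the product down to $F$. The result is a cycle of codimension $c$, supported on the $F_\sigma$ with $\varepsilon(\sigma)\supset\delta$. Such cones have dimension at least $c$, so only those of dimension $c$ contribute.

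Transversally to the generic point of such an $F_\sigma$, the modification is toric. The coefficient of $F_\sigma$ is therefore the degree of the map of tori induced by $\varepsilon|_\sigma$. Writing $\mathcal N$ for the various lattices, we get
$$z(\delta)=\sum_{\substack{\dim\sigma=c\\ \varepsilon(\sigma)\supset\delta}}[\mathcal N_\delta:\varepsilon(\mathcal N_\sigma)]\int_{F_\sigma}\chi .$$

The product of hyperplane classes in the statement has Minkowski weight $1$ on the top-dimensional cones $\delta'$ in $\prod_i\Pi_{c_i}(0)$, and $0$ elsewhere. By the fan displacement rule [FS], its pairing with $z$ is
$$\sum z(\delta)\,[\mathcal N:\mathcal N_\delta+\mathcal N_{\delta'}],$$
summed over the pairs for which $\delta$ meets the translate of $\delta'$ by a fixed generic vector. The two lattice indices multiply to $[\mathcal N:\varepsilon(\mathcal N_\sigma)+\mathcal N_{\delta'}]$, which is the stated determinant. ∎

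**Theorem 6.3.** *Let $U$ be a transverse series of degree $d$ and dimension $N+1$ on a curve of genus $g$. Put $\kappa=2g-2+(r+1)(d-N)+\nu$. Then*
$$\boxed{\ \mathsf N=\sum_\Gamma(-1)^{e(\Gamma)}\,\kappa^{o(\Gamma)}\,\frac{\det\Gamma}{|\operatorname{Aut}\Gamma|}\;w(\Gamma).\ }$$
*The sum is over the isomorphism classes of solutions defined in Section 2.3. The number $e(\Gamma)$ counts the marks of type (c), and $o(\Gamma)$ counts the marks at the root. Automorphisms preserve the root, lengths, colours and marks.*

*In particular, $\mathsf N$ is a polynomial in $d$ and $g$ of degree at most $n$, which depends only on $r$, $N$ and the kinds of constraints.*

*Proof.* **Step 1: expanding the tangencies.** Substitute Lemma 6.1 in Proposition 5.2 and expand. Each tangency constraint receives a type (a), (b) or (c), according to the three terms of $T$. In type (c) it also receives a label $y\in I$.

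Fix one term, and let $J$ be the set of constraints not of type (c). The term is an integral over the $J$-th fibre power of the universal curve. That space is birational to
$$F=\mathbb P\Big(\bigoplus_j\mathcal M_j^{-1}\otimes\mathbb C^{j+1}\Big)\longrightarrow C[I\sqcup J].$$
We may compute on any modification of $F$ on which the evaluation maps are defined. Let $\chi$ be the product of $\gamma$ with the classes $\omega_{\log}$ at the points of type (b). It is pulled back from $C[I\sqcup J]$.

**Step 2: passing to trees.** Give $F$ the boundary formed by the coordinate hyperplanes and the boundary of the base. A point of its cone complex is a rooted metric tree with legs $I\sqcup J$, together with a point $\varphi(o)\in\mathbb T$. Colour the legs in $I$ by their first index, and extend $\varphi$ to the tree as in Section 2.3.

At a point $p_i$ with $i\in J$, the coordinate $(j,k)$ of the map is the product of a fibre coordinate of $F$ and the equation of $\mathcal D_j$ at $p_i$. A diagonal pulls back to $C[I\sqcup J]$ as the sum of the boundary divisors on which its two points collide. So the orders of vanishing of the coordinates at $p_i$ are, up to a common shift, the coordinates of $\varphi$ at the base of leg $i$. Call this point $\varepsilon_i$.

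On a subdivision where $\min_aX_a\circ\varepsilon_i$ is linear, evaluation at $p_i$ is a morphism. For $a=(j,k)$ we then have
$$\big[(X_a-\min X)\circ\varepsilon_i\big]=h|_{p_i}+c_1(\mathcal L_j\otimes L^{-1})|_{p_i}.$$
The same holds at a point $y\in I$, after omitting the coordinates of its colour, which vanish identically there.

The last term is killed by $[Z]$, since $\mathcal L_j=L$ over $Z$. Therefore Lemma 6.2 applies and computes our integral. Its conditions are those imposed on the marks in Section 2.3.

**Step 3: integrating over the strata.** Since $\chi$ comes from the base, a cone contributes only if $\varphi(o)$ ranges over a maximal cone of the fan of the fibre. The map $\varepsilon$ must also be injective on the cone. So every bounded edge has a coloured leg beyond it. The legs in $J$ are therefore attached directly to the tree $\Gamma_0$ spanned by the root and the coloured legs.

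Forget the points in $J$. Birationally, the stratum is a fibre product over the stratum of $\Gamma_0$, with two kinds of factors:

* one copy of the curve of a vertex $v$ of $\Gamma_0$, for each leg of $J$ attached at $v$;
* one copy of $\overline M_{0,l+2}$, for each interior point of an edge at which $l$ legs of $J$ are attached.

The class $\omega_{\log}$ vanishes for a leg attached inside an edge. On the curve of $v$ it has degree $\operatorname{val}(v)-2$, or $2g-2+k$ if $v$ is the root and has valence $k$ in $\Gamma_0$. So the integral vanishes unless $l=1$ always, and the legs at vertices are exactly those of type (b). In that case it is the product of these degrees with the integral of $\gamma$ over the stratum of $\Gamma_0$.

The class $\gamma$ is pulled back from $C^k$. Its integral vanishes unless all non-root vertices are trivalent and $k=(r+1)(d-N)+\nu$. Then $\Gamma_0$ has $(r+1)d-k=(r+1)N-\nu$ bounded edges. A mark of type (b) contributes $\kappa$ at the root and $1$ elsewhere.

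**Step 4: removing the unmarked branches.** By injectivity of $\varepsilon$, an unmarked branch is a single end. Deleting these branches and forgetting the labels gives a solution $\Gamma$. Suppose that it has $s$ branches and $a_j$ ends of colour $j$.

The map $C^k\to S$ factors through $C^s\times\prod_j\operatorname{Sym}^{d-a_j}C$, and the first map has degree $\prod_j(d-a_j)!$. Inside $C^s\times S$, this product is the zero scheme of the sections obtained by restricting the equation of each $\mathcal D_j$ to $\sum_im_{ij}p_i$. It has the expected codimension.

Over $Z$ we have $\mathcal O(\mathcal D_j)=\mathcal O(1)\boxtimes L$. Filtering the restriction one point at a time gives the Chern roots displayed in Section 2.4. Hence
$$\int_{C^k}\gamma=w(\Gamma)\prod_j(d-a_j)!\,.$$
The solution $\Gamma$ arises from
$$\frac{d!^{\,r+1}}{|\operatorname{Aut}\Gamma|\prod_j(d-a_j)!}$$
labelled trees. Dividing by $d!^{\,r+1}$ gives its term in the formula. If some $a_j>d$, there is no labelled tree. In that case $w(\Gamma)=0$ as well, because the zero scheme is empty.

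Finally, every branch carries a mark, so $s+o(\Gamma)\le n$. This bounds the degree in $d$ and $g$. ∎

**Corollary 6.4.** *Let $r\ge3$. Let $X\subset\mathbb P^r$ be a general embedding of degree $d\ge g+2r-1$ of any smooth curve of genus $g$, or a general complete intersection curve with equations of degrees at least $4r+5$. Suppose that its stabilizer $G_X\subset\mathrm{PGL}_{r+1}$ is finite, as it is whenever $g\ge2$.*

*Then the number of curves projectively equivalent to $X$ that satisfy the constraints is the sum in Theorem 6.3 for $N=r$, divided by $|G_X|$. For $r^2+2r$ incidence constraints of codimension two, this is the degree of the orbit closure of the Chow form of $X$.*

*Proof.* Apply Proposition 3.1 and Theorem 6.3. Each curve in the orbit is the image of $|G_X|$ projections. Incidence with a space of codimension two is a hyperplane condition on Chow forms, and these hyperplanes have no common point on the Chow variety. ∎

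We finish by evaluating the sum in a case where the answer can be checked independently.

**Example 6.5.** Let $r=N=1$, so that $U$ defines a cover of $\mathbb P^1$ with $b=2d+2g-2$ distinct simple branch points. How many of its transforms are branched over three given points? A transform is determined by an ordered triple of branch points, so the answer must be $b(b-1)(b-2)$.

Here $\mathbb T=\mathbb R^2$, $E_1=-E_0=(1,1)$ and $\kappa=b-1$. Every tree has one bounded edge and maps into a line of slope one.

The marks of types (a) and (c) cancel, as one sees on the labelled trees. Both force that line through the vertex of $\Pi_1(\beta^i)$. The edges over this vertex have total weight $d$, and there are $d$ ends of colour $0$. Ends of colour $1$ cannot carry a mark of type (c).

So we need only consider marks at the root and at the trivalent vertex. There is then one branch. Its two ends have the same colour, since otherwise the bounded edge is contracted. For colour $1$,
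$$w=\int(x_0-x_1)(x_1+d\eta)\big(x_1+(d+2g-2)\eta\big)=b,$$
and for colour $0$ we get $w=-b$. In both cases $\det\Gamma=|\operatorname{Aut}\Gamma|=2$.

One vertex of $\Gamma$ lies on two of the three tropical lines, and the other lies on the third. Take the lines with vertices near $(0,10)$, $(1,5)$ and $(2,0)$.

| Pair of lines | Their intersection | Point on the third line | Contribution |
|---|---|---|---|
| 1, 2 | $(1,10)$ | $(2,11)$ | $b\kappa^2-b\kappa$ |
| 1, 3 | $(2,10)$ | $(1,9)$ | $-b\kappa^2+b\kappa$ |
| 2, 3 | $(2,5)$ | $(7,10)$ | $b\kappa^2-b\kappa$ |

The two terms in each row correspond to the two choices of root. The total is $b\kappa(\kappa-1)=b(b-1)(b-2)$, as required.
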